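\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sm}{\setminus}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Isomorphic rainbow spanning trees in properly coloured complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every large $n$ we construct a tree $T$ on $n$ vertices with maximum degree $3$ such that every properly edge-coloured $K_n$ contains $\lfloor n/2\rfloor$ edge-disjoint rainbow copies of $T$. This proves the Kaneko--Kano--Suzuki conjecture for large $n$, and extends a theorem of Glock, K\"uhn, Montgomery and Osthus on $1$-factorizations. It suffices that each colour appears at most $n/2$ times in total and at most $n^{1-\eps}$ times at each vertex. Under the first condition alone, we find $n/2-O(\log^2 n)$ edge-disjoint rainbow spanning trees.
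\end{abstract}

\maketitle

\section{Introduction}

A subgraph of an edge-coloured graph is \emph{rainbow} if no colour is repeated on it. A colouring is \emph{$m$-bounded} if each colour has at most $m$ edges, and \emph{locally $m$-bounded} if each colour has at most $m$ edges at any one vertex. Thus a proper colouring of $K_n$ is locally $1$-bounded and $n/2$-bounded.

There is room in $K_n$ for only $\lfloor n/2\rfloor$ edge-disjoint spanning trees, and for even $n$ such trees form a decomposition. We study when they can all be taken to be rainbow.

\subsection{Decompositions into rainbow spanning trees}

Brualdi and Hollingsworth~\cite{BH} conjectured that this is possible if $n>4$ and the colour classes form a $1$-factorization. Constantine~\cite{Con} conjectured that the trees can moreover be isomorphic. The corresponding problem for all proper colourings is the following.

\begin{conj}[Kaneko, Kano and Suzuki~\cite{KKS}]\label{conj:KKS}
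If $n>4$, then there are $\lfloor n/2\rfloor$ edge-disjoint rainbow spanning trees in any proper colouring of $K_n$.
\end{conj}

It is also stated, for instance in~\cite{PS}, with the further demand that the trees be isomorphic. Linearly many trees were found by Balogh, Liu and Montgomery~\cite{BLM} and by Pokrovskiy and Sudakov~\cite{PS}, whose trees are isomorphic. Montgomery, Pokrovskiy and Sudakov~\cite{MPS} found $(1-o(1))n/2$ trees, with no control over their shape.

The closest earlier result is due to Glock, K\"uhn, Montgomery and Osthus~\cite{GKMO}. They proved that for large even $n$ there is one tree $T$ such that every $1$-factorization of $K_n$ decomposes into rainbow copies of $T$, and they outlined how to arrange $\Delta(T)=3$. Their proof needs the colouring to be a $1$-factorization, and they asked for an extension to proper colourings. Our main theorem gives such an extension, and allows colourings that are far from proper.

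\begin{theorem}\label{thm:main}
For every $\eps>0$ and all sufficiently large $n$, there is a tree $T$ on $n$ vertices with $\Delta(T)=3$ such that every $n/2$-bounded, locally $n^{1-\eps}$-bounded colouring of $K_n$ contains $\lfloor n/2\rfloor$ edge-disjoint rainbow copies of $T$.
\end{theorem}

\begin{cor}
Conjecture~\ref{conj:KKS} holds for all sufficiently large $n$, with all the trees isomorphic to a tree that depends only on $n$.
\end{cor}

The number of trees is optimal. So is the bound $n/2$, since in a rainbow decomposition into $n/2$ trees no colour can have more than $n/2$ edges. The degree $3$ cannot be lowered, because some $1$-factorizations have no rainbow Hamilton path~\cite{MM}.

\subsection{Related problems}

For even $n$, being $n/2$-bounded is the obvious necessary condition, so one may ask what it gives on its own. Akbari and Alipour~\cite{AA} obtained two trees, and Carraher, Hartke and Horn~\cite{CHH} obtained $\Omega(n/\log n)$. The question of whether there are linearly many was raised in~\cite{GKMO}. Xu~\cite{Xu} recently answered it by finding $(1-o(1))n/2$ trees. We reduce the error term to a polylogarithmic one.

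\begin{theorem}\label{thm:bounded}
Every $n/2$-bounded colouring of $K_n$ contains $n/2-O(\log^2 n)$ edge-disjoint rainbow spanning trees.
\end{theorem}

The natural common strengthening of Theorems~\ref{thm:main} and~\ref{thm:bounded} would give exactly $\lfloor n/2\rfloor$ trees in every $n/2$-bounded colouring of a large complete graph. We have not been able to prove or disprove this, with or without isomorphism. Conjecture~\ref{conj:KKS} also remains open for small $n$.

\section{Notation}

Throughout, $V=V(K_n)$, $t=\lfloor n/2\rfloor$ and $[t]=\{1,\dots,t\}$. In a coloured graph, $E_c$ is the set of edges of colour $c$, and $d_c(v)$ is the number of them at $v$. We write $|T|$ for the number of vertices of $T$.

The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. All $o(\cdot)$ terms are as $n\to\infty$, uniformly over vertices, colours and indices. The implicit constants in $O(\eta)$, $O(q)$ and $O(p_j)$ are absolute. Other implicit constants may depend on any fixed parameter.

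For $\ell\ge2$, an \emph{$\ell$-comb} consists of a path $v_1\dots v_\ell$, its \emph{spine}, and pendant edges $v_1w_1,\dots,v_\ell w_\ell$. Its root is an end of the spine.

\section{Proof sketch}

The trees are built together, in the following order.
\begin{enumerate}
\item Merge the small colours, or else distribute their edges among the trees. Then decide which colours each tree will use.
\item Build absorbers for vertices, colours and edges, and connect them up.
\item Cover almost everything else with rainbow combs.
\item Attach the leftover and the combs, using reserved vertices, colours and edges.
\item Absorb the unused reserves.
\end{enumerate}

The nested absorbers follow~\cite{GKMO}, and rest on Montgomery's distributive absorption~\cite{Mon}. In particular, we take from~\cite{GKMO} the idea of a gadget which receives any one edge of a matching and has the same shape whichever edge it receives. The encoding of rainbow packings as hypergraph matchings comes from~\cite{KKKO,GKMO}.

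The argument in~\cite{GKMO} uses the symmetry of a $1$-factorization to make its auxiliary hypergraphs almost regular. We replace this symmetry by three ingredients.

First, Step (1) gives each tree a set of colours of linear size each, on which it has weighted degree about $2$ at every vertex. There may be a few vertices at which this cannot be arranged, and all their edges are assigned in advance.

Second, a vertex of a comb is either a leaf or, typically, of degree $3$. By adjusting how often each vertex plays each role, we obtain a fractional packing of combs with error $1/\ell$, even after a much larger absorber has been removed arbitrarily. This correction of weights is in the spirit of the regularity boosting in~\cite{GKLO}.

Third, all small structures are found by the local lemma, which needs only averaged bounds on the demand for each vertex, colour and edge. This is what allows a local bound as large as $n^{1-\eps}$.

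\section{Tools}

\subsection{Hypergraph matchings}

\begin{theorem}[Ehard, Glock and Joos {\cite[Theorem 1.2]{EGJ}}]\label{thm:EGJ}
Let $a\in(0,1)$, $k\ge2$ and $\beta=a/50k^2$, and let $\Delta$ be sufficiently large. Let $\cH$ be a $k$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1-a}$ and at most $\exp(\Delta^{\beta^2})$ edges. Given at most $\exp(\Delta^{\beta^2})$ functions $\omega\colon E(\cH)\to\mathbb R_{\ge0}$, each with $\omega(E(\cH))\ge\Delta^{1+a}\max\omega$, there is a matching $\cM$ with $\omega(\cM)=(1\pm\Delta^{-\beta})\omega(E(\cH))/\Delta$ for all of them.
\end{theorem}

We will correct weights with the following observation.

\begin{lemma}\label{lem:flow}
Let $M$ be an $N\times N$ zero-one matrix, any two rows of which have at least $\alpha N$ ones in common. Let $b\in\mathbb R^N$ have sum zero. Then there is a matrix $g$ which vanishes wherever $M$ does, has row sums $b$ and column sums $0$, and has entries of modulus at most $2\|b\|_\infty/\alpha N$.
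\end{lemma}

\begin{proof}
Let $I_{uv}$ be the set of columns in which rows $u$ and $v$ both have a one, and put
\[g(u,w)=\sum_{v\,:\,w\in I_{uv}}\frac{b_u-b_v}{N|I_{uv}|}.\]
Row $u$ sums to $\sum_v(b_u-b_v)/N=b_u$. The columns sum to zero by antisymmetry.
\end{proof}

\subsection{Robustly matchable bipartite graphs}

\begin{lemma}[Montgomery {\cite[Lemma 10.7]{Mon}}]
For all large $m$ there is a bipartite graph of maximum degree at most $100$ with classes $I$ and $Y\cup Y'$, where $|I|=3m$ and $|Y|=|Y'|=2m$, such that $I$ can be perfectly matched to $Y^*\cup Y'$ for every $m$-subset $Y^*$ of $Y$.
\end{lemma}

Deleting $m-r$ vertices from $Y$ and taking the neighbourhoods of the vertices in $I$ gives the form that we use.

\begin{cor}\label{cor:template}
Let $m$ be large and $0\le r\le m$. Let $Y,Y'$ be disjoint sets with $|Y|=m+r$ and $|Y'|=2m$. Then there is an indexed family of $3m$ non-empty subsets of $Y\cup Y'$, called \emph{slots}, with the following properties. Each slot has at most $100$ elements, and each element is in at most $100$ slots. Whenever $r$ elements of $Y$ are deleted, the remaining $3m$ elements of $Y\cup Y'$ form a system of distinct representatives for the slots.
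\end{cor}

We call such a family a \emph{template on $(Y,Y')$}.

\subsection{Probabilistic tools}

We use Chernoff's bound and the following case of McDiarmid's inequality~\cite{McD}, always with a union bound over polynomially many events.

\begin{fact}\label{fact:conc}
Let $a>0$ be fixed. Suppose $Z$ is determined by independent random variables, the $j$th of which affects $Z$ by at most $b_j$. If $\max_j b_j=O(n^{1-a})$ and $\sum_jb_j=O(n)$, then $Z=\ex Z\pm n^{1-a/3}$ with probability $1-\exp(-\Omega(n^{a/3}))$.
\end{fact}

The next lemma is a weighted form of Alon's argument for independent transversals~\cite{Alon}. Suppose each of finitely many \emph{tasks} has a finite non-empty set of \emph{solutions}, and each solution uses at most $k$ \emph{resources}. The \emph{load} of a resource is the sum, over all tasks, of the proportion of solutions that use it.

\begin{lemma}\label{lem:LLL}
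If all loads are at most $1/8k$, then the tasks can be solved so that no resource is used by two of them.
\end{lemma}

\begin{proof}
Choose the solutions uniformly and independently. For each two solutions of different tasks that share a resource, consider the event that both are chosen. The events involving any one task have total probability at most $k\cdot(1/8k)=1/8$. So each event is independent of all the others except for a family of total probability at most $1/4$. The local lemma applies, with each event weighted by twice its probability.
\end{proof}

The last tool is needed only for Theorem~\ref{thm:bounded}. Here $\|\cdot\|$ is the operator norm.

\begin{theorem}[Tropp~\cite{Tro}]\label{thm:Tropp}
Let $X_1,X_2,\dots$ be a martingale difference sequence of symmetric $n\times n$ matrices. Suppose that always $\|X_j\|\le R$ and $\|\sum_j\ex(X_j^2\mid X_1,\dots,X_{j-1})\|\le\sigma^2$. Then the probability that some partial sum has norm at least $u$ is at most $2n\exp(-u^2/(2\sigma^2+2Ru/3))$.
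\end{theorem}

\section{Proof}

In this section we assume that $\eps<1$, put $\delta=\eps/20$ and $\kappa=10^{-302}$, and fix a colouring as in Theorem~\ref{thm:main}.

\subsection{Preparing the colouring}

Let $G$ be a coloured graph. Consider a family $(A_i,D_i,H)$ consisting of vertex sets $A_1,\dots,A_t$, colour sets $D_1,\dots,D_t$ and a subgraph $H\subseteq G$. We call it \emph{$q$-sparse} if, for all indices $i$, vertices $v$ and colours $c$, each of
\begin{gather*}
|A_i|,\quad |D_i|,\quad |\{j:v\in A_j\}|,\quad |\{j:c\in D_j\}|,\\
d_H(v),\quad |E_c\cap E(H)|,\quad \sum_{u\in A_i}d_c(u),\quad \sum_{c'\in D_i}d_{c'}(v)
\end{gather*}
is at most $qn$. The union of a $q$-sparse and a $q'$-sparse family is $(q+q')$-sparse.

\begin{lemma}\label{lem:prep}
There are a set $X\subseteq V$, edge-disjoint forests $P_1,\dots,P_t$, a graph $G$ on $V\sm X$ edge-disjoint from them, a colouring $\phi$ of $G$, and sets $C_1,\dots,C_t$ of colours of $\phi$, such that the following hold. Here $E_c$, $d_c$ and sparseness refer to $G$ and $\phi$.
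\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A1} $X\subseteq V(P_i)$, $|P_i|=o(n)$ and $\Delta(P_i)\le3$. Each component of $P_i$ has at most six vertices and has a leaf outside $X$. The family $(V(P_i)\sm X,\emptyset,\emptyset)$ is $o(1)$-sparse.
\item\label{A2} $|C_i|+e(P_i)=n-1$. The union of $P_i$ with any $\phi$-rainbow subgraph of $G$ with colours in $C_i$ is rainbow in the original colouring.
\item\label{A3} $\phi$ is locally $3n^{1-\delta}$-bounded. Each colour $c$ has $\kappa n\le|E_c|\le t$, and lies in exactly $|E_c|$ of the sets $C_i$.
\item\label{A4} $\sum_{c\in C_i}d_c(v)/|E_c|=2\pm o(1)$ for all $i$ and all $v\in V(G)$.
\item\label{A5} For all $i$ and all $S\subseteq V(G)$ with $|S|\le100$, at least $\kappa n$ vertices are joined to every vertex of $S$ by edges of $G$ with colours in $C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n$ is odd, discard a matching of size $t$. For either parity, $t(n-1)$ edges remain and every degree is $2t-1$ or $2t$. Call a colour \emph{large} if it has at least $0.99t$ of these edges.

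\step{Step 1: Dealing with the other colours.}
There are two cases.

\emph{Case 1: at least $n^{1+2\delta}$ edges have a colour that is not large.}
We merge the colours with fewer than $t/1000$ edges into $q$ bins. Let $m$ be their total number of edges. If $m\ge n^{1+\delta}$, take $q=\lfloor2m/t\rfloor$ empty bins. Otherwise, take as bins the other colours that are not large; there are $q\ge n^{2\delta}$ of them.

Sort the colours to be merged by decreasing size, and pad the list with empty colours. Deal them into the bins $q$ at a time, using an independent uniformly random bijection in each round. Each bin receives $m/q\pm t/1000$ edges, and so ends with between $t/1000$ and $t$ edges. The expected number that it receives at a given vertex is at most $n/q\le n^{1-\delta}$. By Fact~\ref{fact:conc}, some outcome is a locally $3n^{1-\delta}$-bounded colouring $\phi$. In this case $X$ and the $P_i$ are empty, and no edge is called loose.

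\emph{Case 2: fewer than $n^{1+2\delta}$ edges have a colour that is not large.}
Call these edges \emph{loose}, and let $\phi$ be the original colouring of the other edges. A loose edge, and its colour, is \emph{thin} if that colour has fewer than $n^{1-6\delta}$ edges, and \emph{thick} otherwise. There are at most $n^{8\delta}$ thick colours, so each vertex is in at most $n^{1-12\delta}$ thick edges. Let $X$ be the set of vertices in at least $n^{1-3\delta}$ thin edges. Then $|X|\le2n^{5\delta}$.

A loose edge meeting $X$ is \emph{regular} if it is thin and has exactly one end in $X$, and \emph{awkward} otherwise. Two loose edges \emph{clash} if they have the same colour, or share a vertex outside $X$, or are both awkward and share a vertex. Not counting edges of the same thick colour, each loose edge clashes with at most $3n^{1-3\delta}$ others.

Partition the loose edges into \emph{items} of size at most $t$ as follows. Each thick colour class is an item. The regular edges at each $v\in X$ form one item if there are at most $t$ of them, and otherwise form two items, one of size $t$. Every other loose edge is an item by itself. Group the items into \emph{batches}, such that the first has size less than $t/4$ and all others have size between $t/4$ and $t$.

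We distribute the batches in turn among $P_1,\dots,P_t$, avoiding clashes within each $P_i$. A batch of size $b$ is matched bijectively to the next $b$ indices in the cyclic order on $[t]$. Thus no $P_i$ receives more than $3n^{2\delta}$ loose edges. The first batch can be matched arbitrarily. In a later batch, each edge is barred from at most $3n^{1-3\delta}$ indices, and each index is barred from at most $9n^{1-\delta}$ edges. Hall's theorem therefore gives a suitable bijection.

In both cases, let $f_i$ be the number of loose edges in $P_i$. Then $|f_i-f_j|\le1$ for all $i,j$, and the number of non-loose edges is $\sum_i(n-1-f_i)$.

\step{Step 2: Choosing the colour sets.}
For now $E_c$ and $d_c$ refer to all non-loose edges, so $t/1000\le|E_c|\le t$. Assign the colours of $\phi$ uniformly and independently to $B=\lceil n^{\delta/4}\rceil$ blocks. By Fact~\ref{fact:conc}, we can fix an outcome with two properties. Each vertex is in at most $2n/B$ edges from each block. For any $u,v$, there are at most $2n/B$ vertices $x$ for which $\phi(ux)$ and $\phi(vx)$ are distinct colours of the same block.

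Within each block, give the colours consecutive intervals of the cyclic order on $[t]$, with colour $c$ receiving $|E_c|$ indices. Start at a uniformly random index, independently for each block. Put $c\in C_i$ if $i$ is in the interval of $c$. This happens with probability $|E_c|/t$, independently for colours in different blocks. Each vertex outside $X$ is in $2t-o(n)$ non-loose edges. By Fact~\ref{fact:conc}, there is therefore an outcome such that, for all $i$:
\begin{enumerate}[label=(\roman*)]
\item $\sum_{c\in C_i}d_c(v)/|E_c|=2\pm o(1)$ for all $v\notin X$;
\item any set of at most $100$ vertices outside $X$ has at least $(10^{-300}-o(1))n$ common neighbours along edges with colours in $C_i$;
\item each $v\in X$ is in at most $0.01n+o(n)$ non-loose edges with colours outside $C_i$.
\end{enumerate}
For (iii), recall that if $X\neq\emptyset$ then all colours of $\phi$ are large.

Each block covers all indices equally often, up to a difference of one. So $|C_i|=n-1-f_i\pm(B+1)$. If $C_i$ is above its target $n-1-f_i$ and $C_j$ is below its own, then $|C_i|>|C_j|$, and we move a colour of $C_i\sm C_j$ from $C_i$ to $C_j$. Repeating this makes $|C_i|=n-1-f_i$ for all $i$. Each $C_i$ changes by at most $B+1$ colours, which account for $o(n)$ edges at any vertex. Hence (i)--(iii) still hold.

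\step{Step 3: The remaining edges at $X$.}
This step concerns Case 2 only. We add each non-loose edge $e$ meeting $X$ to some $P_i$ with $\phi(e)\in C_i$. We keep $P_i$ rainbow, with degrees at most $1$ outside $X$ and at most $3$ in $X$. In particular, $|P_i|=O(n^{5\delta})$ throughout.

Apart from the degree bound in $X$, these rules bar a given edge from at most $0.01t+o(n)$ indices. Indeed, each colour has at most $|X|n^{1-\eps}=o(n)$ edges meeting $X$, and each vertex outside $X$ lies in $o(n)$ of the forests. By (iii), the same rules bar a given index from at most $0.01n+o(n)$ edges at any $v\in X$.

First place the edges inside $X$ greedily, regarding them as awkward and avoiding forests that already have an awkward edge at either end. This excludes only $o(n)$ further indices. Now each $v\in X$ has at most two regular edges and one awkward edge in each forest.

Next consider each $v\in X$ in turn, and let $a_v$ be its number of regular edges. If $a_v\ge t$, every forest has a regular edge at $v$. Otherwise exactly $t-a_v$ forests have none. In that case there are $2t-a_v-o(n)$ non-loose edges from $v$ to $V\sm X$, so we can greedily give one to each of these forests. Now $v$ has a neighbour outside $X$ in every forest. Since its total degree is at most $2t$, it can never have degree $3$ in more than $t/2$ forests. So its remaining edges can also be placed greedily.

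Every component of $P_i$ is now an edge, a star or a double star, with a leaf outside $X$. Let $G$ consist of the non-loose edges avoiding $X$, and delete from $C_i$ the colours used on $P_i$. Each colour loses $o(n)$ edges. The deleted colours of $C_i$ have $o(n)$ edges at any vertex, and $V(P_i)$ meets $o(n)$ edges of any colour, both because $n^{5\delta}n^{1-\eps}=o(n)$. Properties \ref{A1}--\ref{A5} follow.
\end{proof}

We fix the objects given by Lemma~\ref{lem:prep}. For the rest of this section, colours are those of $\phi$.

\subsection{Approximate decomposition}

The point of the next lemma is that the error $2/\ell$ may be much smaller than the perturbation $\eta$.

\begin{lemma}\label{lem:combs}
Suppose $\eta\ll1$, $\ell\ge2$ and $1/n\ll\eps,1/\ell$. Let $V_i'\subseteq V(G)$, $C_i'\subseteq C_i$ and $G'\subseteq G$ be such that $(V(G)\sm V_i',\,C_i\sm C_i',\,G-G')$ is $\eta$-sparse. Suppose that $|V_i'|=|C_i'|$ for all $i$, and that each colour $c$ lies in exactly $|E_c\cap E(G')|$ of the sets $C_i'$.

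Then there are edge-disjoint $Q_1,\dots,Q_t\subseteq G'$, where $Q_i$ is a rainbow union of vertex-disjoint $\ell$-combs with vertices in $V_i'$ and colours in $C_i'$, such that both
\[\Big(V_i'\sm V(Q_i),\ C_i'\sm\phi(E(Q_i)),\ G'-\bigcup_jQ_j\Big)\quad\text{and}\quad(R_i,\emptyset,\emptyset)\]
are $2/\ell$-sparse. Here $R_i$ is the set of ends of spines in $Q_i$.
\end{lemma}

\begin{proof}
Let $G_i$ be the graph on $V_i'$ formed by the edges of $G'$ with colours in $C_i'$.

\step{Sharing out the edges.}
Fix a colour $c$. Consider the square matrix with rows $e\in E_c\cap E(G')$ and columns $i$ with $c\in C_i'$, which has a one if $e\in E(G_i)$ and a zero otherwise. Its order is $(1\pm O(\eta))|E_c|$, and each row and column has at most $2\eta n$ zeros. Scale it so that the average row sum is $1$. All row and column sums are then $1\pm O(\eta)$. Lemma~\ref{lem:flow}, applied to the matrix and to its transpose, corrects them to exactly $1$.

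Doing this for all $c$ gives weights $x_i(e)=(1\pm O(\eta))/|E_{\phi(e)}|$ for $e\in E(G_i)$. Setting $x_i(e)=0$ otherwise, we have
\begin{equation}\label{eq:x}
\sum_ix_i(e)=1\quad(e\in E(G')),\qquad\sum_{e\in E_c}x_i(e)=1\quad(c\in C_i').
\end{equation}

\step{Spines and leaves.}
Fix $i$ and write $x=x_i$. By \ref{A4} and sparseness, the weighted degree of $v\in V_i'$ is $2+b_v$ with $b_v=O(\eta)$. Moreover, $\sum_vb_v=2|C_i'|-2|V_i'|=0$. By \ref{A5} and sparseness, any two vertices have at least $\kappa n/2$ common neighbours in $G_i$. Apply Lemma~\ref{lem:flow} to $b$ and the adjacency matrix of $G_i$, obtaining $g$. Put
\[\pi_v=\frac{1+b_v}2,\qquad s(vw)=\frac{x(vw)+g(v,w)+g(w,v)}2,\qquad\lambda(v,w)=\frac{x(vw)+g(v,w)-3g(w,v)}4.\]
On the edges of $G_i$, both $s$ and $\lambda$ are positive and of order $1/n$. Also
\begin{gather*}
s(vw)+\lambda(v,w)+\lambda(w,v)=x(vw),\\
\sum_ws(vw)=2\pi_v,\qquad\sum_w\lambda(v,w)=\pi_v,\qquad\sum_v\lambda(v,w)=1-\pi_w.
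\end{gather*}
Give each sequence $(v_1,\dots,v_\ell,w_1,\dots,w_\ell)$ in $V_i'$ the weight
\[\frac{\pi_{v_1}}{\ell}\prod_{j=1}^{\ell-1}\frac{s(v_jv_{j+1})}{2\pi_{v_j}}\prod_{j=1}^{\ell}\frac{\lambda(v_j,w_j)}{\pi_{v_j}}=O(n^{1-2\ell}).\]
The measure $\pi$ is stationary for the transition probabilities $s(vw)/2\pi_v$. Hence, for each $j$, the sequences with $v_j=v$ have total weight $\pi_v/\ell$, and those with $w_j=v$ have total weight $(1-\pi_v)/\ell$. Similarly, an edge $e$ has weight $s(e)/\ell$ in each of the $\ell-1$ spine positions, and weight $(x(e)-s(e))/\ell$ in each of the $\ell$ pendant positions.

Now let $i$ vary. Define the \emph{resources} to be the edges of $G'$, the pairs $(i,v)$ with $v\in V_i'$, and the pairs $(i,c)$ with $c\in C_i'$. By the above and \eqref{eq:x}, each resource is used with total weight between $1-1/\ell$ and $1$, counting multiplicity.

Discard the sequences that repeat a vertex or a colour. This costs each resource only $O(n^{-\delta})$. Indeed, choose the vertices one at a time along the comb, starting from the resource. A repetition leaves at most $3n^{1-\delta}$ choices for one of them.

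Any two distinct resources are used together with weight $O(n^{-\delta})$. To see this, note that two edges fix at least three vertices but not $i$, which gives weight $O(1/n)$. Every other pair fixes $i$. Two vertices, or an edge, then leave $O(n^{2\ell-2})$ sequences. A vertex and a colour, or two colours, leave $O(n^{2\ell-1-\delta})$ sequences by \ref{A3}.

\step{Rounding.}
A rainbow comb in $G_i$ corresponds to two sequences and uses $6\ell-2$ resources. Form a hypergraph $\cH$ on the resources by including each such set independently, with probability $n$ times the total weight of its two sequences. By Chernoff's bound we may assume the following, for some $\Delta=(1+o(1))n$:
\begin{itemize}
\item all degrees lie between $(1-1/\ell-o(1))n$ and $\Delta$;
\item all codegrees are $O(n^{1-\delta})$;
\item each $(i,v)$ is a spine end in between $n/2\ell$ and $3n/2\ell$ hyperedges.
\end{itemize}

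Each of the $O(n^2)$ quantities in the definition of sparseness is the sum of a function $f\ge0$ over the relevant set of resources. Here $\max f\le3n^{1-\delta}$, and the sum $\Sigma$ of $f$ over all resources is at most $n$. We may ignore those $f$ with $\Sigma\le n/\ell$. For the others, let $\omega(Q)$ be the sum of $f$ over the hyperedge $Q$. If $f$ is supported on pairs $(i,v)$, also let $\omega'(Q)$ be its sum over the two spine ends of $Q$.

These functions have total weight $\Omega(n^2)$ and maximum $O(n^{1-\delta})$. So Theorem~\ref{thm:EGJ} applies with $a=\delta/2$. It gives a matching $\cM$ with $\omega(\cM)\ge(1-1/\ell-o(1))\Sigma$ and $\omega'(\cM)\le2\Sigma/\ell$ in every case. Let $Q_i$ be the union of the combs of $\cM$ with index $i$.
\end{proof}

\subsection{Connecting lemma}

A \emph{fork} is obtained from the complete binary tree with $128$ leaves by replacing each edge with a path of length $3$. A \emph{gadget} consists of two disjoint forks and a \emph{joining edge} from a leaf of the first to a leaf of the second. It is rooted at the root of the first fork. Its isomorphism type does not depend on which leaves are joined. Let $K$ be its number of vertices.

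Choose constants
\[1/n\ll1/\ell\ll p_1\ll p_2\ll\dots\ll p_{11}\ll1,\qquad\ell\equiv1\pmod3.\]
Consider all edges of $G$, all pairs $(i,v)$ with $v\in V\sm V(P_i)$, and all pairs $(i,c)$ with $c\in C_i$. Independently, give each of them \emph{level} $j\in[11]$ with probability $p_j$, and no level with the remaining probability. Let $G^j$, $V_i^j$ and $C_i^j$ be the resulting graph and sets of level $j$.

By Lemma~\ref{lem:prep} and Fact~\ref{fact:conc}, we can fix an outcome for which the following hold for all $i$, $j$ and $c$. (The level of a vertex or colour affects each count by $O(n^{1-\delta})$, and these effects sum to $O(n)$.)
\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B1} $(V_i^j,C_i^j,G^j)$ is $2p_j$-sparse, $|V_i^j|,|C_i^j|\ge p_jn/2$, and $|E_c\cap E(G^j)|\ge\kappa p_jn/2$.
\item\label{B2} If $S\subseteq V(G)$ and $|S|\le100$, then at least $p_j^{202}n$ vertices of $V_i^j$ are joined to all of $S$ by edges of $G^j$ with colours in $C_i^j$.
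\item\label{B3} At least $p_j^{202}n$ edges of $G^j[V_i^j]$ have colour $c$.
\item\label{B4} If $S\subseteq V(G)$ and $|S|\le200$, then at least $p_j^{202}n$ indices $i'$ have $c\in C_{i'}^j$ and $S\subseteq V_{i'}^j$.
\end{enumerate}

Given a family $(A_i,D_i,H)$ with $A_i\cap V_i^j=\emptyset$, we consider four kinds of \emph{task of level $j$}.
\begin{enumerate}[label=\rm(T\arabic*)]
\item\label{T1} Given $i$ and $S\subseteq A_i$ with $1\le|S|\le100$, find $x\in V_i^j$ joined to all of $S$ by edges of $G^j$ with colours in $C_i^j$. This uses $(i,x)$, these edges, and $(i,c)$ for their colours $c$.
\item\label{T2} Given $i$ and $c\in D_i$, find an edge $xy$ of colour $c$ in $G^j[V_i^j]$. This uses $xy$, $(i,x)$ and $(i,y)$.
\item\label{T3} Given a matching $M\subseteq H$ of a single colour $c$, with $1\le|M|\le100$, find $i$ with $c\in C_i^j$ and $V(M)\subseteq V_i^j$. This uses $(i,c)$, and $(i,x)$ for $x\in V(M)$.
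\item\label{T4} We are given $i$, a tree $J$ with $|J|\le K+2$, and one or two disjoint \emph{links}, each joining a vertex of $J$ to a vertex of $A_i$. Embed $J$ into $V_i^j$ so that $J$ and its links form a rainbow subgraph of $G^j$ with colours in $C_i^j$. This uses the edges of that subgraph, $(i,c)$ for their colours $c$, and $(i,x)$ for the images $x$ of the vertices of $J$.
\end{enumerate}

\begin{lemma}\label{lem:tasks}
Suppose $(A_i,D_i,H)$ is $q$-sparse with $q\ll p_j$. Consider a collection of tasks of level $j$ in which each edge of $H$, each pair $(i,v)$ with $v\in A_i$, and each pair $(i,c)$ with $c\in D_i$ is part of the data of at most $100$ tasks. Then these tasks can be solved so that nothing is used by two of them.
\end{lemma}

\begin{proof}
Put $f=|J|$ for a task of kind \ref{T4}, and $f=1$ for the others. Each task has at least $(p_j^{202}n)^f/2$ solutions. For the first three kinds this is \ref{B2}--\ref{B4}. For \ref{T4}, embed $J$ one vertex at a time, starting from a linked vertex and applying \ref{B2} with $|S|\le2$. Only $O(n^{f-\delta})$ of these maps repeat a vertex or a colour. Indeed, as the links are disjoint, given any two edges there is a vertex of $J$ in exactly one of them.

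For each resource, divide the number of solutions of each task that use it by $n^f$, and sum over the tasks. We claim that the sum is $O(q)$. Note that there are $O(qn)$ tasks of kinds \ref{T1} and \ref{T4} for each index.

For a resource $(i,x)$, each such task with index $i$ contributes $O(1/n)$. The tasks \ref{T2} contribute at most $100\sum_{c\in D_i}d_c(x)/n$, and the tasks \ref{T3} at most $100d_H(x)/n$.

For a resource $(i,c)$, the links and the edges in \ref{T1} contribute $O(\sum_{u\in A_i}d_c(u)/n)$. The edges inside the trees $J$ contribute $O(qn\cdot|E_c|/n^2)$. The tasks \ref{T3} contribute at most $100|E_c\cap E(H)|/n$.

For an edge $uv$, the links and the edges in \ref{T1} contribute $O(1/n)$ for each $i$ with $u\in A_i$ or $v\in A_i$. The edges inside the trees $J$ contribute $O(qnt/n^2)$. The tasks \ref{T2} contribute at most $100|\{i:\phi(uv)\in D_i\}|/n$.

The claim follows from sparseness. So all loads are $O(q)\cdot p_j^{-202(K+2)}$, and Lemma~\ref{lem:LLL} applies.
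\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first define $T$. Take a path, the \emph{backbone}, and call every third vertex of it a \emph{site}, including both ends. Each site is joined by a path of length $3$ to the root of its own \emph{piece}. The pieces are as follows, in any fixed order.
\begin{itemize}
\item The \emph{early} pieces are $z=\lceil3p_9n\rceil$ copies of each rooted tree with at most $K$ vertices, maximum degree at most $3$ and root degree at most $2$.
\item The \emph{late} pieces are $h$ $\ell$-combs, $g_1$ single vertices and $g_2$ single edges.
\end{itemize}
Adding a piece with $f$ vertices increases $|T|$ by $f+5$. Since $6$ and $7$ are coprime, we can choose $h$ and $g_1,g_2\in[p_1n,2p_1n]$ so that $|T|=n$. Clearly $\Delta(T)=3$, and $T$ does not depend on the colouring.

Let $T_0$ be the subtree consisting of the backbone, the early pieces and the paths joining them. Then
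\begin{equation}\label{eq:r}
n-|T_0|=2\ell h+r,\qquad\text{where }r:=2h+3g_1+4g_2\le15p_1n.
\end{equation}

\step{Step 1: Creating the absorbers.}
All the size requirements of Corollary~\ref{cor:template} in this step follow from \ref{B1} and the hierarchy of the $p_j$. Each application of Lemma~\ref{lem:tasks} at level $j$ has $q=O(p_{j-1})$.

\emph{Vertices.} For each $i$, choose $h+g_1+g_2$ vertices of $V_i^2$ to be the sites of the late pieces. Let $W_i$ consist of all other vertices of $V_i^1\cup V_i^2\cup V_i^3$. Put $m_i=|W_i|-r$, choose $W_i'\subseteq V_i^4$ of size $2m_i$, and take a template on $(W_i,W_i')$. Solve \ref{T1} at level $5$ for every $i$ and every slot. We call the $3m_i$ vertices found for index $i$ its \emph{ports}.

\emph{Colours.} Put
\[Z_i=C_i^1\cup C_i^3\cup C_i^5,\qquad r_i=r+3m_i,\qquad m_i'=|Z_i|-r_i.\]
Choose $Z_i'\subseteq C_i^6$ of size $2m_i'$, and take a template on $(Z_i,Z_i')$. Solve \ref{T2} at level $7$ for every $i$, every slot and every colour in that slot. For each slot, this gives a matching with one edge of each of its colours.

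\emph{Edges.} For each colour $c$, put
\[Y_c=E_c\cap E(G^1\cup G^3\cup G^5\cup G^7),\qquad r_c=|\{i:c\in Z_i\cup Z_i'\}|,\qquad m_c=|Y_c|-r_c.\]
Choose $Y_c'\subseteq E_c\cap E(G^8)$ of size $2m_c$, and take a template on $(Y_c,Y_c')$.

We may assume that all its slots are matchings, by the swapping argument of Sauer and Spencer~\cite{SS}. Call two edges \emph{partners} if they are in a common slot, so each edge has at most $10^4$ partners. Suppose $e$ meets one of its partners. Among the $\Omega(n)$ edges in the same set $Y_c$ or $Y_c'$ as $e$, all but $O(n^{1-\delta})$ edges $e'$ satisfy the following: $e'$ is not a partner of $e$, it meets no partner of $e$, and none of its partners meets $e$. Exchanging the roles of $e$ and such an $e'$ reduces the number of pairs of partners that meet.

Solve \ref{T3} at level $9$ for all slots of all colours. This assigns each slot to an index. The slots assigned to $i$ are vertex-disjoint, and have distinct colours, which form a set $S_i\subseteq C_i^9$.

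Altogether, index $i$ now has $3m_i'+|S_i|\le z$ vertex-disjoint matchings, each with at most $100$ edges.

\step{Step 2: Connecting the early pieces.}
For each $i$ we embed $T_0$, leaving some edges \emph{pending}. We assign distinct early pieces to the following objects.
\begin{itemize}
\item Each component of $P_i$, rooted at a leaf outside $X$, becomes a piece of its own shape.
\item Each port becomes the root of a two-vertex piece. The edge and the other vertex of this piece are pending.
\item Each of the $3m_i'+|S_i|$ matchings is given a gadget, whose joining edge is pending. For each edge of the matching, one end becomes a leaf of the first fork and the other a leaf of the second.
\end{itemize}
Place the other vertices of the binary trees underlying these forks, and the sites of the early pieces, on distinct vertices of $V_i^{10}$.

What remains to be embedded consists of paths of length $3$ between placed vertices, and of unassigned early pieces with the paths to their sites. These are tasks \ref{T4}. Their links go to vertices of $V(P_i)\sm X$ or of level at most $10$, and at most three go to any vertex. So Lemma~\ref{lem:tasks} solves them at level $11$.

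Let $F_i\supseteq P_i$ be the resulting forest. Then
\begin{equation}\label{eq:F}
|F_i|=|T_0|-3m_i,\qquad e(F_i)=|T_0|-1-3m_i-3m_i'-|S_i|.
\end{equation}

\step{Step 3: The approximate decomposition.}
Define
\begin{align*}
V_i'&=V\sm(V(F_i)\cup W_i\cup W_i'),\\
C_i'&=C_i\sm\big(\phi(E(F_i)\sm E(P_i))\cup S_i\cup Z_i\cup Z_i'\big),\\
G'&=G-\bigcup_iF_i-\bigcup_c(Y_c\cup Y_c').
\end{align*}
Apart from the vertices of the $P_i$, everything removed has a level. The removed family is therefore $O(p_{11})$-sparse.

We have $|W_i\cup W_i'|=3m_i+r$ and $|Z_i\cup Z_i'|=3m_i'+3m_i+r$. So \ref{A2}, \eqref{eq:r} and \eqref{eq:F} give
\[|V_i'|=|C_i'|=n-|T_0|-r=2\ell h.\]
Suppose the forests $F_i$ contain $a_c$ edges of $E_c$ in total. Then $G'$ has $|E_c|-a_c-(3m_c+r_c)$ edges of colour $c$. By \ref{A3}, this is also the number of $i$ with $c\in C_i'$, since $c$ lies in $3m_c$ of the sets $S_i$ and in $r_c$ of the sets $Z_i\cup Z_i'$.

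Thus Lemma~\ref{lem:combs} applies, and gives $Q_1,\dots,Q_t$. Let $(A_i,D_i,H)$ be the $2/\ell$-sparse family of uncovered vertices, colours and edges.

\step{Step 4: Connecting the late pieces.}
At level $1$, solve simultaneously \ref{T3} for each single edge of $H$, and \ref{T2} for each $i$ and $c\in D_i$. This gives each index $i$ a rainbow matching inside $V_i^1$, which has at most $p_1n\le g_2$ edges. This matching uses every colour of $D_i$, and its other colours are in $C_i^1$. Together these matchings cover $H$, and their other edges are in $G^1$.

For each $i$, use the edges of this matching, the vertices of $A_i$ and the combs of $Q_i$ as late pieces. There is room for them, since $|A_i|\le g_1$ and $|V_i'|=2\ell h$. The combs still missing have $|A_i|\le2n/\ell$ vertices in total. Place the spine vertices $v_1,v_4,\dots,v_\ell$ of each missing comb on distinct unused vertices of $V_i^2$.

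Apart from what is pending, the rest of $T$ now splits into tasks \ref{T4}. Their links go to $V_i^1\cup V_i^2\cup A_i\cup R_i$, and these sets form an $O(p_2)$-sparse family. Solve these tasks at level $3$.

We now have $t$ edge-disjoint rainbow forests, each a copy of $T$ without its pending parts. By construction:
\begin{enumerate}[label=(\alph*)]
\item the $i$th forest contains every vertex outside $W_i\cup W_i'$, and no vertex of $W_i'$;
\item it uses every colour of $C_i\sm(S_i\cup Z_i\cup Z_i')$, and its other edges in $G$ have colours in $C_i^1\cup C_i^3$;
\item every edge of $G$ outside the sets $Y_c\cup Y_c'$ is used, and the edges used from these sets lie in $G^1\cup G^3$.
\end{enumerate}

\step{Step 5: Final absorption.}
The $i$th forest has $n-3m_i$ vertices. By (a), it misses exactly $W_i'$ and $m_i$ vertices of $W_i$. The vertex template matches these vertices to its slots. Join each of them to the port of its slot. The new edges are distinct edges of $G^5$, and for each $i$ they have distinct colours in $C_i^5$.

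The $i$th forest now has $n-1-3m_i'-|S_i|$ edges. By (b) and \ref{A2}, it misses exactly $3m_i'$ colours of $Z_i\cup Z_i'$, including all of $Z_i'$. The colour template matches these colours to its slots. For each slot, add the edge of the matched colour from its matching. These are distinct edges of $G^7$, and each completes a gadget.

The $i$th forest now uses exactly the colours $C_i\sm S_i$ in $G$. By \ref{A3}, exactly $3m_c$ edges of each colour $c$ are therefore unused. By (c), they lie in $Y_c\cup Y_c'$ and include all of $Y_c'$. The edge template matches them to its slots. Add each of them to the forest to which its slot was assigned. This completes all remaining gadgets.

We have obtained $t$ edge-disjoint copies of $T$. By \ref{A2}, they are rainbow in the original colouring. \qed

\subsection{Proof of Theorem~\ref{thm:bounded}}

We follow the scheme of Xu~\cite{Xu}: sample a sparse fractional tree, round it by matroid intersection, and repeat. Xu tracks a family of edge counts in the remaining graph. We track its Laplacian instead, which lets the process run for longer.

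For a weighting $x$ of $E(K_n)$, let $L(x)=\sum_{uv}x_{uv}(\mathbf 1_u-\mathbf 1_v)(\mathbf 1_u-\mathbf 1_v)^{\mathsf T}$. We identify graphs with their indicator weightings. Let $\Pi=L(K_n)/n$, the projection orthogonal to the constant vectors.

\begin{lemma}\label{lem:polytope}
Let $n$ be large. Suppose that $x\ge0$ has total weight $n-1$, gives each colour weight at most $1$, and satisfies $\|L(x)-2\Pi\|\le1/10$. Then $x$ is a convex combination of rainbow spanning trees.
\end{lemma}

\begin{proof}
By Edmonds' theorem~\cite[Corollary 41.12b]{Sch}, the intersection of two matroid polytopes is the convex hull of the common independent sets. As the total weight is $n-1$, it suffices to show that every set $U$ of $u\ge2$ vertices spans weight at most $u-1$.

The cut defined by $U$ has weight $(2\pm0.1)u(n-u)/n$, and each weighted degree is $(2\pm0.1)(1-1/n)$. If $u\le n/3$, it follows that $U$ spans weight at most $u(0.1+u/n)\le u/2\le u-1$. If $u>n/3$, then the edges meeting $V\sm U$ have weight at least $0.95(n-u)(1-1/n+1/3)\ge n-u$, which gives the same conclusion.
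\end{proof}

Let $A$ be a large constant, $s=\lceil A\log n\rceil$ and $k_0=\lceil As\log n\rceil$. Let $G_t$ be $K_n$, with a matching of size $t$ removed if $n$ is odd. We remove one rainbow spanning tree at a time, producing $k$-bounded graphs $G_k$ with $k(n-1)$ edges. Put $M_k=L(G_k)/k$, so that $\|M_t-2\Pi\|=O(1/n)$. We stop if $k=k_0$, if $\|M_k-2\Pi\|>1/20$, or if a step fails.

\step{One step.}
For this step only, merge pairs of colours with at most $k/2$ edges until at most one such colour remains. Lay intervals of lengths $s|E_c|/k$ end to end, and let $s_c$ be the number of points of a uniformly random translate of $\mathbb Z$ in the interval of $c$. Then $s_c\le s$, $\sum_cs_c=s(n-1)$, and $s_c$ differs by less than $1$ from its mean $s|E_c|/k$. Sample $s_c$ edges of each colour $c$ uniformly and independently, with repetition. Let $x_e$ be the multiplicity of $e$ divided by $s$. Then $\ex L(x)=M_k$.

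Given the numbers $s_c$, the mean of $L(x)$ is within $O(1/s)$ of $M_k$ in norm. Indeed, the mean weights change by a factor $1\pm2/s$ in the colours with more than $k/2$ edges, and by a total of at most $1/s$ in the remaining colour. Each sampled edge contributes a positive semidefinite matrix of norm $2/s$. So Theorem~\ref{thm:Tropp} applies with $R,\sigma^2=O(1/s)$, and gives $\|L(x)-M_k\|\le1/20$ with probability at least $1-n^{-5}$.

If this bound does not hold, the step fails. Otherwise, use Lemma~\ref{lem:polytope} to choose a random rainbow spanning tree $T_k$ with mean $x$, and put $G_{k-1}=G_k-T_k$. A colour with exactly $k$ edges was not merged and has weight $1$, so it appears in $T_k$. Hence $G_{k-1}$ is $(k-1)$-bounded. Each edge of $T_k$ has weight at least $1/s$, so $\Delta(T_k)\le3s$ and $\|L(T_k)\|\le6s$.

\step{The whole process.}
Let $N_k=L(T_k)$ if the step succeeds, and $N_k=0$ if it fails. Conditionally on the past,
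\[\|\ex N_k-M_k\|\le2n^{-4},\qquad\|\ex N_k^2\|\le6s\|\ex N_k\|\le18s.\]
After a successful step, $M_{k-1}-M_k=(M_k-N_k)/(k-1)$.

Consider the martingale differences $(\ex N_k-N_k)/(k-1)$, taken to be zero once the process has stopped. They satisfy the hypotheses of Theorem~\ref{thm:Tropp} with $R,\sigma^2\le20s/k_0\le20/(A\log n)$. So, with probability $1-o(1)$, all their partial sums have norm at most $1/40$, and no step fails. In that event $\|M_k-2\Pi\|\le1/40+o(1)$ throughout. The process then reaches $k=k_0$, having found $t-k_0=n/2-O(\log^2n)$ trees. \qed

\end{document}
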